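\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\bY}{{\mathbf Y}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\gothg}{{\mathfrak g}}
\newcommand{\gothm}{{\mathfrak m}}
\newcommand{\Art}{\operatorname{Art}}
\newcommand{\cosk}{\operatorname{cosk}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\img}{\operatorname{im}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
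\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{{\rm id}}
\newcommand{\red}{{\rm red}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\uOm}{\underline{\Omega}}
\newcommand{\vphi}{\varphi}

\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Ex}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\theoremstyle{citing}
\newtheorem*{custom}{}
\numberwithin{equation}{section}

\title[Arbitrary singularities]{Arbitrary singularities and Hodge theory over Artin rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C.~Lehn conjectured that his Hodge theory for simple normal crossing varieties over an Artin ring extends to all locally trivial deformations. We construct the mixed Hodge structure for arbitrary singularities. We prove the constant rank theorem for an arbitrary source and a smooth target, and in Hodge degree $p\leq m$ for a strictly $m$-Du Bois target. For every $m$ this bound is optimal, so the conjecture is false in general. It already fails for a target with simple normal crossings. For arbitrary projective varieties it holds modulo an ideal of bounded nilpotency order.
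\end{abstract}

\maketitle

\setlength{\parindent}{0em}
\setlength{\parskip}{0.3em}
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $(R,\gothm)$ be a local Artin $\CC$-algebra with residue field $\CC$ and let $S=\Spec R$. In \cite{Le15}, Lehn constructed a mixed Hodge structure over $R$ on the cohomology of a locally trivial deformation $\sY\to S$ of a proper simple normal crossing variety. He deduced that pull-back along an $S$-morphism $\sY\to\sX$ to a smooth proper family has constant rank on the graded pieces of the Hodge filtration. In the closing subsection ``Vista'' he conjectured that both results extend to all locally trivial varieties $\sX$ and $\sY$.

We settle this conjecture. Its first half is true, also in the analytic category.

\begin{custom}[Theorem \ref{thm mixed}]
Let $Y$ be a proper variety or, more generally, a reduced compact complex space in Fujiki's class $\sC$. Let $f:\sY\to S$ be a locally trivial deformation of $Y$. Then $H^k(Y,\RR)$ carries a canonical mixed Hodge structure over $R$. The modules $\Gr^p_FH^{p+q}(Y,R)=R^qf_*\uOm^p_{\sY/S}$ are free and compatible with base change.
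\end{custom}

Here $\uOm^p_{\sY/S}$ is a relative Du Bois complex. It takes the place of the sheaf $\tOm^p_{\sY/S}$ of forms modulo torsion used in \cite{Le15}.

The second half concerns an $S$-morphism $i:\sY\to\sX$ to another locally trivial deformation $g:\sX\to S$. If the topological pull-back $H^{p+q}(X,R)\to H^{p+q}(Y,R)$ preserves $F^p$ and $F^{p+1}$, it induces a map
\begin{equation}\label{pullback}\tag{$*$}
i^*:R^qg_*\uOm^p_{\sX/S}\longrightarrow R^qf_*\uOm^p_{\sY/S},
\end{equation}
and we say that \eqref{pullback} is \emph{defined}. A variety $X$ is \emph{strictly $m$-Du Bois} if $\Omega^p_X\to\uOm^p_X$ is a quasi-isomorphism for all $p\leq m$.

\begin{custom}[Theorem \ref{thm rank}]
Let $i:\sY\to\sX$ be an $S$-morphism between locally trivial deformations of spaces $Y$ and $X$ in the class $\sC$. Then \eqref{pullback} is defined and has a free cokernel in each of the following cases.
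\begin{enumerate}
\item $X$ is smooth.
\item The morphism $i$ is locally trivial.
\item $X$ is a strictly $m$-Du Bois variety and $p\leq m$.
\item $X$ is a simple normal crossing variety, and $R=\CC[t]/(t^n)$ or $\gothm^2=0$.
\end{enumerate}
\end{custom}

Case (1) is Lehn's theorem with no condition on the singularities of $Y$. For general $X$ the second half of the conjecture is false. The next result, with $r=m+1$, shows that the bound in (3) is optimal for every $m$.

\begin{custom}[Theorem \ref{thm nodal}]
Let $r\geq1$ and $R=\CC[t]/(t^2)$. There are a quartic $X\subset\PP^{2r+1}$ with only ordinary double points, a smooth projective $\sY\to S$, and an $S$-morphism $i:\sY\to\sX=X\times S$ with the following properties. The variety $X$ is strictly $(r-1)$-Du Bois, $i^*$ does not preserve $F^{r+1}$, and the cokernel of $R^rg_*\Omega^r_{\sX/S}\to R^rf_*\Omega^r_{\sY/S}$ is not free.
\end{custom}

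In this example $\Omega^r_X$ is torsion free. So the conjecture fails whether one formulates it with $\Omega$, with $\tOm$ or with $\uOm$. Case (4) covers all rings of length at most three, and it breaks down in length four.

\begin{custom}[Theorem \ref{thm snc}]
Let $R=\CC[a,b]/(a^2,b^2)$. There are a locally trivial projective deformation $\sX\to S$ of a simple normal crossing fourfold with two components and an $S$-morphism $i:\PP^1_S\to\sX$ such that $i^*$ does not preserve $F^2$.
\end{custom}

For arbitrary projective varieties, the conjecture remains true up to nilpotents of bounded order.

\begin{custom}[Theorem \ref{thm nilpotent}]
Let $i_0:Y\to X$ be a morphism of projective varieties. There is an integer $N$ with the following property. For every $R$ and every $S$-morphism $i:\sY\to\sX$ between locally trivial deformations which lifts $i_0$, there is an ideal $J\subset R$ with $J^N=0$ such that, over $R/J$, all maps \eqref{pullback} are defined and have free cokernels.
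\end{custom}

Theorem \ref{thm mixed} follows the route proposed by Lehn, and its geometric input has precedents. Tsuboi and Guill\'en \cite{TG00} constructed simultaneous hyperresolutions of locally trivial analytic families of projective varieties. Bakker, Guenancia and Lehn \cite{BGL22} describe locally trivial deformations by exponentials of vector fields and construct simultaneous resolutions. We apply their description to hypercoverings.

Freeness of the Hodge bundles over $R$ is due to Deligne \cite{De68} in the smooth case. Besides \cite{Le15}, it is known for reflexive forms on projective log terminal varieties when $p+q\leq2$, see \cite[Lem 2.4]{BL21}. It is also known for $p\leq m$ for all flat deformations of strictly $m$-Du Bois varieties, by Du Bois and Jarraud \cite{DJ74,DB81}, Friedman and Laza \cite{FL24}, and Ning \cite{Ni26}. For relative Du Bois complexes over smooth bases see \cite{KN26} and the references there. For $r=1$, the morphism in Theorem \ref{thm nodal} is an instance of a phenomenon found by Burns and Wahl \cite{BW74}: a non-trivial first order deformation of a resolution may blow down to the trivial deformation.

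The article is organized as follows. Section \ref{sec defo} constructs simplicial resolutions over $S$, and section \ref{sec mhs} constructs the mixed Hodge structure. Section \ref{sec rank} contains the positive results on pull-back maps and section \ref{sec counter} the counterexamples. Two lemmas from commutative algebra are proved in the appendix. The second one replaces the Weil restriction technique of \cite{Le15}.

\section*{Notations and conventions}

We write $\Art_\CC$ for the category of local Artin $\CC$-algebras with residue field $\CC$. Throughout, $(R,\gothm)\in\Art_\CC$ and $S=\Spec R$. For a finite dimensional vector space $V$ we put $V_R=V\otimes_\CC R$. A \emph{lift} of a subspace $E\subset V$ is a direct summand of $V_R$ whose reduction modulo $\gothm$ is $E$. By Nakayama's lemma, two lifts of $E$ are equal if one contains the other. For a complex $K$ we write $K^{<p}$ for the quotient $K/K^{\geq p}$.

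A \emph{variety} is a reduced separated scheme of finite type over $\CC$, and a \emph{space} is a reduced Hausdorff complex space. We work in the analytic category and use GAGA without mention. The class $\sC$ consists of the holomorphic images of compact K\"ahler manifolds. It contains all proper varieties and is closed under subspaces, products and modifications \cite{Fu78}.

We use the functorial resolution $\widetilde Z\to Z$ of a space $Z$. It is proper and bimeromorphic, it is projective if $Z$ is compact, and it commutes with smooth morphisms, see \cite{BM97} and \cite[Thm 3.45]{Ko07}.

\section{Locally trivial deformations}\label{sec defo}

\begin{Def}
A deformation $\sY\to S$ of a space $Y$ is \emph{locally trivial} if $Y$ is covered by open sets $V$ over which it is isomorphic to the deformation $V\times S$. Let $i:\sY\to\sX$ be an $S$-morphism between locally trivial deformations, with central fiber $i_0$. We call $i$ \emph{locally trivial} if every point of $Y$ has a neighbourhood $V$ such that $i=i_0\times\id_S$ in suitable trivializations over $V$ and over an open set $U\supset i_0(V)$.
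\end{Def}

\subsection{Twisting}\label{subsec twist}
Let $Y$ be a space and $T_Y$ its sheaf of vector fields, that is, of derivations of $\sO_Y$. Let $\gothg\to T_Y$ be a homomorphism of sheaves of complex Lie algebras. A \emph{$\gothg$-space} is a space $Z$ with a proper map $\pi:Z\to Y$ and a Lie algebra homomorphism $\gothg\to\pi_*T_Z$ which lifts the action of $\gothg$ on $Y$. Morphisms are equivariant maps over $Y$. If $Y\in\sC$, we also require $Z\in\sC$. All constructions below preserve this condition.

The Baker--Campbell--Hausdorff formula turns $\gothg\otimes\gothm$ into a sheaf of groups $\exp(\gothg\otimes\gothm)$. For $\gothg=T_Y$ this is the sheaf of automorphisms of the trivial deformation, see \cite[\S2]{BGL22}. A \emph{$\gothg$-atlas} of a locally trivial deformation $\sY$ consists of trivializations over an open covering $(V_\alpha)$ of $Y$ and a cocycle in $\exp(\gothg\otimes\gothm)$ which induces their transition maps.

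For a $\gothg$-space $Z$, this cocycle glues the products $\pi^{-1}(V_\alpha)\times S$ to a locally trivial deformation $\sZ$ of $Z$. We call $\sZ$ the \emph{twist} of $Z$. It is functorial in $Z$ and comes with a locally trivial morphism $\sZ\to\sY$. If $Z$ is smooth, then $\sZ$ is smooth over $S$.

Every locally trivial deformation has a $T_Y$-atlas. The union of two $T_Y$-atlases is again one, so the twist of a $T_Y$-space does not depend on the atlas. In particular, a $T_Y$-space has the same twist when we regard it as a $\gothg$-space and use a $\gothg$-atlas.

\begin{Lem}\label{lemma category}
The category of $\gothg$-spaces has finite disjoint unions and fiber products. If $Z$ is a $\gothg$-space, then $\widetilde Z\to Z$ is a morphism of $\gothg$-spaces in a unique way.
\end{Lem}
\begin{proof}
Let $\vphi_1:Z_1\to Z_0$ and $\vphi_2:Z_2\to Z_0$ be morphisms. A local section of $\gothg$ acts diagonally on the corresponding open part of $Z_1\times Z_2$. It preserves the ideal of $Z_1\times_{Z_0}Z_2$, which is generated by the functions $\vphi_1^*h-\vphi_2^*h$. In characteristic zero, derivations preserve the nilradical. So $(Z_1\times_{Z_0}Z_2)_\red$ is a $\gothg$-space, and it is the fiber product. Disjoint unions are clear.

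For the last claim we argue as in \cite[\S4]{GKK10}. A local vector field on $Z$ has a local flow $U\times\Delta\to Z$, where $\Delta$ is a disc. The flow and the projection $U\times\Delta\to U$ are smooth morphisms. Hence the flow lifts to a map $\widetilde U\times\Delta\to\widetilde Z$, whose derivative at time zero lifts the vector field. The lift is unique because $\widetilde Z\to Z$ is bimeromorphic. Therefore the local lifts glue, and lifting respects linear combinations and brackets.
\end{proof}

\begin{Def}
A \emph{$\gothg$-hypercovering} of $Y$ is a simplicial $\gothg$-space $Z_\bullet$ such that $Z_n\to(\cosk_{n-1}Z)_n$ is surjective for all $n\geq0$. For $n=0$ the target is understood to be $Y$. A \emph{$\gothg$-resolution} is a $\gothg$-hypercovering with smooth terms.
\end{Def}

\begin{Lem}\label{lemma resolution}
Every $\gothg$-hypercovering $P_\bullet$ receives a morphism from a $\gothg$-resolution. In particular $\gothg$-resolutions exist, and any two of them receive morphisms from a third.
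\end{Lem}
\begin{proof}
By Lemma \ref{lemma category}, Deligne's inductive construction \cite[6.2]{De74} can be carried out with $\gothg$-spaces. Suppose that $Z_\bullet\to P_\bullet$ has been constructed in degrees less than $n$. Let $N_n$ be the functorial resolution of
\[
P_n\times_{(\cosk_{n-1}P)_n}(\cosk_{n-1}Z)_n,
\]
and put $Z_n=\coprod_{[n]\twoheadrightarrow[j]}N_j$. As $P_\bullet$ is a hypercovering, $N_n$ surjects onto $(\cosk_{n-1}Z)_n$. This proves the first claim. For the others, take for $P_\bullet$ the constant simplicial space $Y$, or the product of two resolutions over $Y$.
\end{proof}

\begin{Prop}\label{prop lift}
Let $i:\sY\to\sX$ be locally trivial and let $\sX_\bullet$ be the twist of a $T_X$-resolution $X_\bullet$. Then there are a sheaf $\gothg\to T_Y$, a $\gothg$-atlas of $\sY$ and a $\gothg$-resolution $Z_\bullet$ of $Y$ such that $i$ lifts to an $S$-morphism $\sZ_\bullet\to\sX_\bullet$.
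\end{Prop}
\begin{proof}
Let $\gothg\subset T_Y\times i_0^{-1}T_X$ be the sheaf of pairs $(\xi,\zeta)$ with $\xi\circ i_0^*=i_0^*\circ\zeta$. Trivialize $i$ over open sets $V_\alpha\to U_\alpha$, where the $V_\alpha$ cover $Y$. Then $i_0^*$ intertwines the transition maps of $\sX$ with those of $\sY$. The same is true of their logarithms, so we obtain a $\gothg$-atlas.

The diagonal action makes $(Y\times_XX_\bullet)_\red$ a $\gothg$-hypercovering of $Y$. Choose a $\gothg$-resolution $Z_\bullet$ mapping to it. The maps $Z_n\to X_n$ intertwine the action of $(\xi,\zeta)$ with that of $\zeta$. Hence their trivial extensions over the $V_\alpha$ glue to the required morphism.
\end{proof}

\section{Mixed Hodge structures for locally trivial varieties}\label{sec mhs}

Following \cite{Le15}, a \emph{mixed Hodge structure over $R$} is a finite dimensional real vector space $H_\RR$ with finite filtrations $F^\bullet$ and $W_\bullet$ of $H_\RR\otimes_\RR R$ by submodules, subject to two conditions. All $\Gr_F^p\Gr^W_l$ are free, and the reduction modulo $\gothm$ is a mixed Hodge structure.

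\subsection{The central fiber}\label{subsec classical}
We recall the classical facts that we need, see \cite{De74}, \cite[Ch 3 and 5]{PS08}, and \cite{Fu80} for the class $\sC$. Let $Z_\bullet$ be a simplicial or semi-simplicial space whose terms are manifolds in $\sC$. Then $H^k(Z_\bullet,\RR)$ has a functorial mixed Hodge structure. The map
\[
H^k(Z_\bullet,\CC)\longrightarrow\HH^k(Z_\bullet,\Omega^{<p}_{Z_\bullet})
\]
is surjective with kernel $F^p$. The weight filtration is given by $W_k=H^k$ and
\begin{equation}\label{weight}
W_{k-l-1}=\ker\left(H^k(Z_\bullet)\to H^k(Z_{\leq l})\right),\qquad l\geq0.
\end{equation}
Here $Z_{\leq l}$ is the semi-simplicial space in which the terms of degree greater than $l$ are replaced by the empty set. If $Z_\bullet$ is a proper hypercovering of $Y$, then $H^k(Y)=H^k(Z_\bullet)$. The resulting mixed Hodge structure on $H^k(Y)$ is independent of $Z_\bullet$ and functorial in $Y$. Finally, morphisms of mixed Hodge structures are strict for $F$.

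\begin{Prop}\label{prop smooth}
Let $\sZ_\bullet$ be a simplicial or semi-simplicial complex space whose terms are smooth over $S$ with central fibers $Z_n\in\sC$. Then the map
\[
H^k(Z_\bullet,R)\longrightarrow\HH^k(Z_\bullet,\Omega^{<p}_{\sZ_\bullet/S})
\]
is surjective. Its kernel $F^p$ is a lift of $F^pH^k(Z_\bullet,\CC)$ and commutes with base change in $\Art_\CC$. Moreover, $\Gr^p_FH^{p+q}(Z_\bullet,R)=H^q(Z_\bullet,\Omega^p_{\sZ_\bullet/S})$.
\end{Prop}
\begin{proof}
All claims but the last follow from \ref{subsec classical} and Lemma \ref{lemma free}. They imply that $\HH^k(\Omega^{<p+1})\to\HH^k(\Omega^{<p})$ is surjective for all $k$. So the long exact sequence of
\[
0\to\Omega^p[-p]\to\Omega^{<p+1}\to\Omega^{<p}\to0
\]
identifies $H^{k-p}(\Omega^p)$ with the kernel of $H^k/F^{p+1}\to H^k/F^p$.
\end{proof}

Now let $f:\sY\to S$ be a locally trivial deformation of a space $Y\in\sC$. Applying Proposition \ref{prop smooth} to the twist of a $\gothg$-resolution, we obtain a filtration $F$ of $H^k(Y,R)$.

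\begin{Lem}\label{lemma independent}
This filtration does not depend on $\gothg$, on the atlas or on the resolution.
\end{Lem}
\begin{proof}
Fix a $T_Y$-resolution $Y_\bullet$ and let $Z_\bullet$ be a $\gothg$-resolution. Choose a $\gothg$-resolution $Z'_\bullet$ mapping to both. Twisting gives morphisms $\sY_\bullet\leftarrow\sZ'_\bullet\to\sZ_\bullet$ over $\sY$. So the modules $F^p$ defined by $\sY_\bullet$ and by $\sZ_\bullet$ are contained in the one defined by $\sZ'_\bullet$. All three are lifts of $F^pH^k(Y,\CC)$, hence they are equal.
\end{proof}

\begin{Def}
Let $\varepsilon:\sY_\bullet\to\sY$ be the twist of a $T_Y$-resolution. We put $\uOm^p_{\sY/S}:=R\varepsilon_*\Omega^p_{\sY_\bullet/S}$.
\end{Def}

For $R=\CC$ this is the construction of Du Bois \cite{DB81}. We will only use the direct images $R^qf_*\uOm^p_{\sY/S}$, which are independent of the resolution by Proposition \ref{prop smooth} and Lemma \ref{lemma independent}.

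\begin{Thm}\label{thm mixed}
Let $f:\sY\to S$ be a locally trivial deformation of a space $Y\in\sC$. The filtrations $F$ and $W_l:=(W_lH^k(Y,\CC))_R$ define a mixed Hodge structure over $R$ on $H^k(Y,\RR)$. It commutes with base change in $\Art_\CC$, and its central fiber is the usual mixed Hodge structure. The spectral sequence
\[
E_1^{p,q}=R^qf_*\uOm^p_{\sY/S}\Longrightarrow H^{p+q}(Y,R)
\]
degenerates at $E_1$, and its terms are free and compatible with base change.
\end{Thm}
\begin{proof}
By the relative Poincar\'e lemma, $\Omega^\bullet_{\sY_\bullet/S}$ resolves the constant sheaf $R$. This gives the spectral sequence. In view of Proposition \ref{prop smooth}, it only remains to show that the modules $\Gr_F^p\Gr^W_l$ are free.

Proposition \ref{prop smooth} also applies to the truncations $\sY_{\leq l}$. The restriction map $H^k(Y_\bullet,R)\to H^k(Y_{\leq l},R)$ preserves $F$, and it is the $R$-linear extension of a morphism of mixed Hodge structures. By \eqref{weight} and Lemma \ref{lemma strict}, every $F^p\cap W_l$ is a lift of the corresponding intersection in $H^k(Y,\CC)$. Therefore
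\[
(F^p\cap W_l)/(F^p\cap W_{l-1})\longrightarrow W_l/W_{l-1}
\]
is a map of free modules which is injective modulo $\gothm$. So its image $F^p\Gr^W_l$ is a direct summand. As this holds for all $p$, the successive quotients are free.
\end{proof}

We now compare $F$ with filtrations defined by differential forms on the family itself. As in \cite{Le15}, $\tOm^\bullet_{\sX/S}$ is the quotient of $\Omega^\bullet_{\sX/S}$ by the forms supported on the singular locus. For $R=\CC$, the following lemma holds for arbitrary varieties, see \cite[Cor 2.7]{Ke13}.

\begin{Lem}\label{lemma torsion}
Let $\sX$ be a locally trivial deformation of a simple normal crossing variety, let $\sZ$ be smooth over $S$, and let $j:\sZ\to\sX$ be an $S$-morphism. Assume that $R=\CC[t]/(t^n)$, or that $\gothm^2=0$, or that $j$ is locally trivial. Then the pull-back of relative forms along $j$ factors through $\tOm^\bullet_{\sX/S}$.
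\end{Lem}
\begin{proof}
Locally $\sX=\{x_1\cdots x_l=0\}\times S$. A form $\sum h_Idx_I$ vanishes on the branch $\{x_\nu=0\}$ if and only if $x_\nu$ divides $h_I$ whenever $\nu\notin I$. Hence the kernel of $\Omega^\bullet_{\sX/S}\to\tOm^\bullet_{\sX/S}$ is the ideal generated by the forms
\[
\theta_I=\prod_{\nu\leq l,\ \nu\notin I}x_\nu\cdot\bigwedge_{\nu\in I}dx_\nu,\qquad I\subset\{1,\ldots,l\}.
\]
A local ring of $\sZ$ has the form $B=B_0\otimes R$, where $B_0$ is a domain. Elements outside $\gothm B$ are not zero divisors. The functions $y_\nu=j^*x_\nu$ have product zero. If one of them is zero, then all $j^*\theta_I$ vanish, so assume that none is.

If $R=\CC[t]/(t^n)$, write $y_\nu=t^{e_\nu}u_\nu$ with $u_\nu\notin tB$. Then $e=\sum e_\nu\geq n$, and $t^e$ divides $j^*\theta_I$. If $\gothm^2=0$, note that at least two of the $y_\nu$ lie in $\gothm B$, so that $j^*\theta_I$ has coefficients in $\gothm^2B=0$. The locally trivial case follows from the case $R=\CC$ by tensoring with $R$.
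\end{proof}

\begin{Prop}\label{prop compare}
Let $\sX$ be a locally trivial deformation of $X\in\sC$. If $X$ is smooth or a strictly $(p-1)$-Du Bois variety, let $A^\bullet=\Omega^\bullet_{\sX/S}$. If $X$ is a simple normal crossing variety, let $A^\bullet=\tOm^\bullet_{\sX/S}$. In each case
\[
F^pH^k(X,R)=\ker\left(H^k(X,R)\to\HH^k(X,A^{<p})\right),
\]
and $\Gr_F^jH^{j+q}(X,R)=H^q(X,A^j)$ for $j<p$.
\end{Prop}
\begin{proof}
The $A^j$ are flat over $R$ by local triviality. For $j<p$, the map $A^j\otimes_R\CC\to\uOm^j_X$ is a quasi-isomorphism; for normal crossings see \cite[7.3]{PS08}. Hence $\HH^k(A^{<p}\otimes_R\CC)=H^k(X,\CC)/F^p$. By Lemma \ref{lemma free}, the map in the statement is surjective and its kernel is a lift of $F^pH^k(X,\CC)$.

Pull-back of forms to $\sX_\bullet$ factors through $A^\bullet$, in the normal crossing case by Lemma \ref{lemma torsion}. So the kernel is contained in $F^pH^k(X,R)$, and the two lifts are equal. The last claim follows as in Proposition \ref{prop smooth}.
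\end{proof}

\begin{Rem}
For simple normal crossings, Theorem \ref{thm mixed} thus recovers the structure of \cite{Le15}. Indeed, the weight filtration there is the Mayer--Vietoris filtration with coefficients in $R$, which is $W\otimes R$.

Compactness cannot be omitted from a functorial theory. A deformation of an elliptic curve becomes trivial when a point is removed, while $H^1$ does not change.
\end{Rem}

\section{Pull-back maps}\label{sec rank}

In this section $i:\sY\to\sX$ is an $S$-morphism between locally trivial deformations of spaces in $\sC$. The map $i^*:H^k(X,R)\to H^k(Y,R)$ is the $R$-linear extension of $i_0^*$, so it always preserves $W$. The only question is whether it preserves $F$.

\begin{Prop}\label{prop automatic}
Whenever the map \eqref{pullback} is defined, its cokernel is free.
\end{Prop}
\begin{proof}
Let $k=p+q$. By Lemma \ref{lemma strict}, the module $i^*F^j$ is a lift of $F^jH^k(Y,\CC)\cap\img i_0^*$ for $j=p$ and $j=p+1$. So
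\[
i^*F^p/i^*F^{p+1}\longrightarrow\Gr^p_FH^k(Y,R)
\]
is a map of free modules which is injective modulo $\gothm$. Its image is therefore a direct summand, and this image is the image of \eqref{pullback}.
\end{proof}

\begin{Thm}\label{thm rank}
The map \eqref{pullback} is defined and has a free cokernel in each of the following cases.
\begin{enumerate}
\item $X$ is smooth.
\item The morphism $i$ is locally trivial.
\item $X$ is a strictly $m$-Du Bois variety and $p\leq m$.
\item $X$ is a simple normal crossing variety, and $R=\CC[t]/(t^n)$ or $\gothm^2=0$.
\end{enumerate}
Its source is $R^qg_*\Omega^p_{\sX/S}$ in cases (1) and (3), and $R^qg_*\tOm^p_{\sX/S}$ in case (4). In these three cases it is induced by the pull-back of differential forms.
\end{Thm}
\begin{proof}
By Proposition \ref{prop automatic} it suffices to show that $i^*$ preserves $F^j$ for $j\leq p+1$. In case (2) this follows from Proposition \ref{prop lift} and Lemma \ref{lemma independent}.

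In the other cases let $A^\bullet$ be as in Proposition \ref{prop compare}, and let $\sY_\bullet$ be the twist of a $T_Y$-resolution. Pull-back of forms along $\sY_\bullet\to\sY\to\sX$ is defined on $A^\bullet$, in case (4) by Lemma \ref{lemma torsion}. So the composition
\[
H^k(X,R)\xrightarrow{\ i^*\ }H^k(Y,R)\longrightarrow\HH^k(\Omega^{<j}_{\sY_\bullet/S})=H^k(Y,R)/F^j
\]
factors through $\HH^k(X,A^{<j})$. By Proposition \ref{prop compare} it vanishes on $F^j$. The same factorization identifies the maps on the graded pieces.
\end{proof}

\begin{Thm}\label{thm nilpotent}
Let $i_0:Y\to X$ be a morphism of projective varieties. There is an integer $N$ with the following property. For every $R\in\Art_\CC$ and every $S$-morphism $i:\sY\to\sX$ between locally trivial deformations which lifts $i_0$, there is an ideal $J\subset R$ with $J^N=0$ such that $i^*$ preserves $F$ over $R/J$. In particular, over $R/J$ all maps \eqref{pullback} are defined and have free cokernels.
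\end{Thm}
\begin{proof}
Let $J(i)\subset\gothm$ be the ideal generated by the matrix entries of all the maps
\[
F^pH^k(X,R)\longrightarrow H^k(Y,R)/F^p .
\]
These are maps of free modules, and $J(i)$ commutes with base change. We have to bound its nilpotency order.

\emph{Step 1. Let $\bY\to\bX$ be a morphism of proper locally trivial families over a disc $\Delta$, with central fiber $i_0$. Then its reduction $i$ modulo $t^n$ satisfies $J(i)=0$.}

Apply the construction of Lemma \ref{lemma resolution} to the constant simplicial space $\bY$, with $\gothg=0$. This construction commutes with restriction to open sets and with products with a disc. So the result $\bY_\bullet\to\bY$ is, locally on $\bY$, the product of a disc with the same construction for a fiber $Y_s$. In particular, its terms are smooth and proper over $\Delta$. As $\widetilde Y$ is projective, $\widetilde{Y_s}$ is K\"ahler for small $s$. After shrinking $\Delta$, all $Y_s$ therefore lie in $\sC$, and so do the terms of their resolutions.

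Let $\sQ^k$ be the $k$-th direct image of $\Omega^{<p}_{\bY_\bullet/\Delta}$ on $\Delta$. It is coherent by Grauert's theorem. The composition
\[
H^k(Y,\CC)\otimes\sO_\Delta\longrightarrow\sQ^k\longrightarrow H^k(Y_s,\CC)/F^p
\]
is surjective for all $k$ and $s$. The long exact sequences for multiplication by powers of $t-s$ now show that $\sQ^k$ is locally free and commutes with reduction modulo these powers. So the first map is surjective, and its kernel $\sF^p_{\bY}$ is a subbundle with fibers $F^pH^k(Y_s,\CC)$.

Let $\gothg$ be the sheaf of compatible systems of vector fields on $Y$ and on the terms of the central fiber of $\bY_\bullet$. The local product structure shows that $\bY_\bullet$ modulo $t^n$ is the twist of this central fiber by a $\gothg$-atlas. By Lemma \ref{lemma independent}, the reduction of $\sF^p_{\bY}$ modulo $t^n$ is the module $F^p$ of Theorem \ref{thm mixed}. The same applies to $\bX$. The map of vector bundles $\sF^p_{\bX}\to\sQ^k$ vanishes at every point of $\Delta$ by \ref{subsec classical}. Hence it is zero, and so is its reduction.

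\emph{Step 2. The general case.}

By Flenner and Kosarew \cite[(0.3)]{FK87}, compact complex spaces have semiuniversal locally trivial deformations. Over the product of the two base spaces for $X$ and $Y$, morphisms between the two families are represented by an open subspace of the relative Douady space \cite{Po69}. Let $(T,0)$ be its germ at $i_0$ and let $\widehat\sO$ be the completed local ring. Every $i$ as in the theorem is induced by a local homomorphism $\widehat\sO\to R$.

The Hodge filtrations over the Artin quotients of $\widehat\sO$ are compatible. In the limit they define an ideal $\widehat J\subset\widehat\sO$ with $J(i)=\widehat JR$. It suffices to show that $\widehat J$ is nilpotent.

Suppose that $h\in\widehat J$ is not nilpotent. Normalizing a one-dimensional integral quotient in which $h\neq0$, we find a local homomorphism $\widehat\sO\to\CC[[t]]$ and an integer $n$ such that the image of $h$ is non-zero modulo $t^n$. By Artin approximation \cite{Ar68}, this homomorphism is congruent modulo $t^n$ to one given by a holomorphic map $(\Delta,0)\to(T,0)$. This contradicts Step 1.
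\end{proof}

\section{Counterexamples}\label{sec counter}

By base change, the Hodge filtration of a trivial deformation $X\times S$ is constant. We first show that some hypothesis on $X$ is needed even for $p=0$.

\begin{Ex}
Let $X$ be a projective curve whose only singularity is an ordinary cusp and whose normalization $Y$ is elliptic. Let $z$ be a coordinate on $Y$ at the point over the cusp, and let $R=\CC[t]/(t^2)$. Glue the trivial deformations of a disc around this point and of the complement of the point by $z\mapsto z+t/z$. The result $\sY$ has non-zero Kodaira--Spencer class $[z^{-1}\partial_z]$, so $F^1H^1(Y,R)$ is not constant.

The functions $(z+t/z)^2=z^2+2t$ and $(z+t/z)^3=z^3+3tz$ are regular. Hence the normalization extends to an $S$-morphism $i:\sY\to X\times S$. As $i_0$ is a homeomorphism, $i^*$ does not preserve $F^1$.
\end{Ex}

\subsection{Ordinary double points}\label{subsec nodal}
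Fix $r\geq1$. Let $U=\CC^{2r+1}$ with the quadratic form $Q(x)=\sum x_j^2$, and let $U'=U\oplus\CC$ with the form $Q(x)-x_*^2$. Let $G$ be a connected component of the variety of isotropic subspaces $\Lambda\subset U'$ of dimension $r+1$. No such $\Lambda$ is contained in $U$, so $U\to U'/\Lambda$ is surjective.

Choose general quadrics $\vphi_0,\ldots,\vphi_{2r}$ and $h$ on $\PP^{2r+1}$, and write $\vphi=(\vphi_0,\ldots,\vphi_{2r})$. For $t$ in a small disc $\Delta$ put
\begin{align*}
X_t&=\{z\in\PP^{2r+1}: Q(\vphi(z))=t^2h(z)^2\},\\
Y_t&=\{(z,\Lambda)\in\PP^{2r+1}\times G:(\vphi(z),t\,h(z))\in\Lambda\}.
\end{align*}
The first projection gives maps $i_t:Y_t\to X_t$. Write $X=X_0$ and $Y=Y_0$.

The space $H^0(\sO(2))\otimes U$ generates the bundle $\sO(2)\boxtimes(U'/\Lambda)$. By Bertini's theorem, the section $\vphi$ defining $Y$ is transversal to the zero section. So the $Y_t$ form a smooth projective family.

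The group $\mathrm{SO}(U')$ acts transitively on non-zero isotropic vectors. Hence $i_t$ is smooth and surjective over the locus where $(\vphi,th)\neq0$. For $t\neq0$ this locus is all of $X_t$, so $X_t$ is smooth. Likewise $X$ is smooth outside the finite set $\Sigma=\{\vphi=0\}$. At a point of $\Sigma$ the functions $x_j=\vphi_j/h$ are local coordinates, and $X_t$ is given by $Q(x)=t^2$.

Thus $X$ has only ordinary double points. Their minimal exponent is $r+\frac12$. By \cite[Thm 1.1]{MOPW23}, a hypersurface with minimal exponent at least $m+1$ is strictly $m$-Du Bois, so $X$ is strictly $(r-1)$-Du Bois. As $r<\dim X$, the sheaf $\Omega^r_X$ is torsion free \cite{Gr75}.

Let $V=H^{2r}(Y,\CC)$, which we identify with $H^{2r}(Y_t,\CC)$, and let $\sF^p\subset V\otimes\sO_\Delta$ be the Hodge bundles. Fix a point $z_0\in\Sigma$. Let $\rho:V\to H^{2r}(G,\CC)$ be the restriction to $i_0^{-1}(z_0)=\{z_0\}\times G$. The cohomology of $G$ is spanned by algebraic classes, so
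\begin{equation}\label{rho}
\rho(F^{r+1}V)=0.
\end{equation}

\begin{Lem}\label{lemma period}
The bundle $\sF^{r+1}$ has a holomorphic section $\omega=\omega_0+t\omega_1+\cdots$ with $\omega_0\in\img i_0^*$ and $\rho(\omega_1)\neq0$.
\end{Lem}
\begin{proof}
For $z\in\Sigma$ let $B_z$ be a small closed ball in the coordinates $x$, and shrink $\Delta$ accordingly. For $t\neq0$, the set $X_t\cap B_z$ retracts to the sphere
\[
\delta_z(t)=\{tx:x\in\RR^{2r+1},\ Q(x)=1\}.
\]
The boundary of $X_t\cap B_z$ is the unit tangent bundle of a sphere of dimension $2r$. This is a rational homology sphere of dimension $4r-1$. The parts of the $X_t$ outside the balls form a topologically trivial family over $\Delta$. So the Mayer--Vietoris sequence gives a flat, single-valued decomposition
\begin{equation}\label{mv}
H^{2r}(X_t,\CC)=H^{2r}(X,\CC)\oplus\bigoplus_{z\in\Sigma}\CC\epsilon_z,\qquad t\neq0.
\end{equation}
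The first summand is embedded by specialization. It restricts to zero on the balls, and isomorphically to the cohomology of the outer part. The class $\epsilon_z$ has integral $1$ over $\delta_z(t)$, and it vanishes on the outer part and on the other balls.

On the first summand, $i_t^*$ agrees with $i_0^*$. The classes $e_z=i_t^*\epsilon_z\in V$ do not depend on $t$. The set $i_t^{-1}(B_z)$ consists of the pairs $(x,\Lambda)$ with $x\in B_z$ and $(x,t)\in\Lambda$. For all $t\in\Delta$ it is a bundle of balls over $G$, so $\rho$ is identified with restriction to $i_t^{-1}(B_{z_0})$. Pull-back along a smooth projective surjection is injective on cohomology. Therefore $\rho(e_{z_0})\neq0$, while $\rho(e_z)=0$ for $z\neq z_0$.

Let $\vartheta$ be a generator of $H^0(\PP^{2r+1},\Omega^{2r+1}(2r+2))$. For $t\neq0$ put
\[
\gamma(t)=\Res_{X_t}\frac{h^{r-1}\,\vartheta}{(Q(\vphi)-t^2h^2)^r}\in H^{2r}(X_t,\CC).
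\]
The pole has order $r$, so $\gamma(t)\in F^{r+1}$ by Griffiths' theorem \cite{Gri69}. The periods of $\gamma(t)$ over cycles in the outer part are integrals over fixed tubes. Hence its first component $\alpha(t)$ in \eqref{mv} extends holomorphically to $\Delta$.

Near $z\in\Sigma$ the rational form is $u(x)\,dx/(Q(x)-s)^r$, where $s=t^2$ and $u(0)\neq0$. For real $t>0$, differentiation under the tube integral gives
\[
\int_{\delta_z(t)}\gamma(t)=\pm\frac1{(r-1)!}\Bigl(\frac{d}{ds}\Bigr)^{r}\int_{x\in\RR^{2r+1},\ Q(x)\leq s}u(x)\,dx .
\]
The integral on the right is $s^{r+1/2}$ times a convergent power series in $s$ with non-zero constant term. So the period equals $t\,c_z(t)$, where $c_z$ is holomorphic and $c_z(0)\neq0$. We obtain
\[
\omega(t):=i_t^*\gamma(t)=i_0^*\alpha(t)+t\sum_{z\in\Sigma}c_z(t)\,e_z .
\]
This is holomorphic on $\Delta$. It lies in $\sF^{r+1}$ for $t\neq0$, hence everywhere. Finally $\omega_0=i_0^*\alpha(0)$ and $\rho(\omega_1)=c_{z_0}(0)\rho(e_{z_0})\neq0$, because $\rho\circ i_0^*=0$.
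\end{proof}

Modulo $t^2$ the family $X_t$ is constant. So for $R=\CC[t]/(t^2)$ the maps $i_t$ give an $S$-morphism $i:\sY\to\sX=X\times S$, where $\sY$ is smooth and projective over $S$.

\begin{Thm}\label{thm nodal}
For this morphism, $i^*$ does not preserve $F^{r+1}H^{2r}$, and the cokernel of $i^*:R^rg_*\Omega^r_{\sX/S}\to R^rf_*\Omega^r_{\sY/S}$ is not free.
\end{Thm}
\begin{proof}
Take $\omega$ from Lemma \ref{lemma period}. By strictness, $\omega_0=i_0^*\alpha$ for some $\alpha\in F^{r+1}H^{2r}(X,\CC)$. As $\sX$ is trivial, $\alpha$ lies in $F^{r+1}H^{2r}(X,R)$. On the other hand $\omega_0+t\omega_1\in F^{r+1}H^{2r}(Y,R)$, so
\begin{equation}\label{failure}
i^*\alpha=-t\omega_1\quad\text{in } H^{2r}(Y,R)/F^{r+1}.
\end{equation}
This module is free, and $\omega_1\notin F^{r+1}V$ by \eqref{rho}. So \eqref{failure} is non-zero, which proves the first claim.

By Proposition \ref{prop compare}, $\alpha$ vanishes in $\HH^{2r}(\Omega_X^{<r})$. Its image in $\HH^{2r}(\Omega_X^{<r+1})$ therefore comes from a class $\beta\in H^r(X,\Omega^r_X)$. The module $R^rf_*\Omega^r_{\sY/S}=\Gr^r_F$ is a direct summand of $H^{2r}(Y,R)/F^{r+1}$, and $i^*\beta$ is the element \eqref{failure}. Hence $\omega_1\in F^rV$ and $i^*\beta=-t\mu$, where $\mu\in\Gr_F^r$ lifts the class of $\omega_1$ in $H^r(Y,\Omega^r_Y)$.

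Let $M$ be the cokernel in question. Then $t\mu=0$ in $M$. Classes pulled back from $H^r(X,\Omega^r_X)$ vanish on the fiber $i_0^{-1}(z_0)$, whereas $\rho(\omega_1)\neq0$. So $\mu\notin tM$. In a free $R$-module every element killed by $t$ is divisible by $t$, so $M$ is not free.
\end{proof}

\subsection{Normal crossings}\label{subsec snc}
Let $R=\CC[a,b]/(a^2,b^2)$, so that $\gothm^3=0$. Over this ring Lemma \ref{lemma torsion} fails, because the polynomials
\[
x(w)=a-bw^4,\qquad y(w)=aw^2+bw^6
\]
satisfy
\begin{equation}\label{xy}
xy=0,\qquad xy'=-x'y=4ab\,w^5 .
\end{equation}
We will build a global example on this identity.

Let $C\subset\PP^3$ be the conic parametrized by $(z_0:z_1:z_2:z_3)=(1:w:w^2:0)$. Put
\[
P=z_0^2(z_0z_2-z_1^2)+z_2^3z_3+P_2,
\]
where $P_2\in H^0(I_C^2(4))$ is general. Along $C$ the gradient of $P$ is
\begin{equation}\label{gradient}
(w^2,\,-2w,\,1,\,w^6).
\end{equation}
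It vanishes nowhere on $C$, including $w=\infty$. By Bertini's theorem, $K=\{P=0\}$ is a smooth quartic surface containing $C$. Consider its deformation
\[
\sK=\{P-2ab\,z_0z_1z_2^2=0\}\subset\PP^3_S,
\]
and let $\sigma$ be a generator of $H^0(\sK,\Omega^2_{\sK/S})$.

\begin{Lem}\label{lemma conic}
The class $[\sigma]\in H^2(K,R)$ satisfies $\int_C[\sigma]\neq0$.
\end{Lem}
\begin{proof}
The family $\sK$ is obtained from the first order deformation $P+t\,z_0z_1z_2^2$ by substituting $t=-2ab$. Let $\kappa\in H^1(K,T_K)$ be the Kodaira--Spencer class of the latter. The reduction of $\sigma$ identifies $N_{C/K}$ with $\Omega^1_C$. By Griffiths' formula for the derivative of the period map, $\int_C[\sigma]$ is a non-zero multiple of $ab$ if the image of $\kappa$ in $H^1(C,N_{C/K})$ is non-zero.

Up to sign, this image is the coboundary of $z_0z_1z_2^2|_C=w^5$ in the sequence
\[
0\to N_{C/K}\to N_{C/\PP^3}\to\sO_{\PP^1}(8)\to0 .
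\]
By the Euler sequence, $H^0(\sO_{\PP^1}(2))^4$ surjects onto $H^0(N_{C/\PP^3})$. So by \eqref{gradient}, the image of $H^0(N_{C/\PP^3})$ in $H^0(\sO_{\PP^1}(8))$ is spanned by the monomials $w^j$ with $j\neq5$. It does not contain $w^5$.
\end{proof}

Let $\Hilb^2$ be the Hilbert scheme of subschemes of length two in $\PP^3$. Let $\Tr$ denote the trace map of the universal family, which is finite and flat of degree two. We define a closed subscheme $\sX\subset\Hilb^2\times S$ by the equations
\[
\Tr(e\gamma)=0 .
\]
Here $e$ is a local equation of $\sK$, and $\gamma$ runs through the local functions on the universal family.

\begin{Lem}\label{lemma hilb}
The scheme $\sX$ is a locally trivial deformation of a simple normal crossing fourfold. Its components are the relative Hilbert square $\sX_1=\sK^{[2]}$ and the bundle of tangent directions $\sX_2=\PP(T_{\PP^3}|_\sK)$. They meet in $\PP(T_{\sK/S})$.
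\end{Lem}
\begin{proof}
Near a reduced subscheme the trace form is non-degenerate, so the equations define $\sK^{[2]}$. At a non-reduced subscheme supported outside $K$ we have $\Tr(e)\neq0$.

Consider a non-reduced subscheme supported on $K$. Choose relative coordinates $(v,v',e)$ on $\PP^3_S$ such that $v$ is not constant on this subscheme. The nearby subschemes are given by
\[
(v-c_1)^2=\lambda,\qquad v'=c_2+c_3(v-c_1),\qquad e=e_0+e_1(v-c_1),
\]
and $(c_1,c_2,c_3,\lambda,e_0,e_1)$ are relative coordinates on $\Hilb^2\times S$. We have $\Tr(e)=2e_0$ and $\Tr(e\cdot(v-c_1))=2\lambda e_1$. Hence $\sX=\{e_0=\lambda e_1=0\}$. The branch $e_1=0$ is $\sX_1$, and the branch $\lambda=0$ is $\sX_2$.
\end{proof}

Let $i_0:C\to X$ send a point to the tangent direction of $C$ at that point. By Lemma \ref{lemma conic}, the curve $C$ does not deform with $\sK$. Nevertheless the map $i_0$ deforms with $\sX$.

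\begin{Lem}\label{lemma curve}
The map $i_0$ extends to an $S$-morphism $i:\PP^1_S\to\sX$.
\end{Lem}
\begin{proof}
Regard $x(w)$ as a section of $\sO(4)$. Let $\sZ=\{\eta^2=x(w)\}$ be the corresponding curve in the total space of $\sO(2)$ over $\PP^1_S$. It is flat over $S$. Its central fiber $Z$ has structure sheaf $\sO_{\PP^1}\oplus\Omega^1_{\PP^1}$, so $Z$ is the first infinitesimal neighbourhood of the diagonal in $\PP^1\times\PP^1$. The two projections are $w$ and $u=w-\eta$.

The sheaf $u^*T_{\PP^1}$ on $Z$ is an extension of $\sO_{\PP^1}(2)$ by $\sO_{\PP^1}$, so its $H^1$ vanishes. Hence $u$ extends to a morphism $u:\sZ\to\PP^1_S$, which is finite and flat of degree two. Define
\[
\psi=(1+a\eta:w:w^2:b\eta):\sZ\longrightarrow\PP^3_S .
\]
The map $(u,\psi)$ is a closed immersion, because it is one modulo $\gothm$. It therefore defines a morphism $i:\PP^1_S\to\Hilb^2\times S$, and this extends $i_0$.

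It remains to check the equations of $\sX$. We may do so over the schematically dense open set $u\neq\infty$. There the coordinate ring $B$ of $\sZ$ is free over $R[u]$ with basis $1,\eta$. As $\eta^2\in\gothm B$, we have $\gothm^2\eta^2=0$. So Taylor's formula and \eqref{gradient} show that the equation of $\sK$ pulls back to
\[
e=y(w)\eta-2ab\,w^5 .
\]
We must show that $\Tr(e)=\Tr(e\eta)=0$, where $\Tr$ is the trace of $B$ over $R[u]$.

Since $\eta$ is nilpotent modulo $\gothm$, we have $\Tr(\eta B)\subset\gothm R[u]$. Hence $\Tr$ vanishes on $\gothm^2\eta B$. By \eqref{xy}, the element $e\eta=-2ab\,w^5\eta$ lies in this submodule, so $\Tr(e\eta)=0$.

Next, $w\equiv u+\eta$ modulo $\gothm B$. This gives $\eta^2=x(w)\equiv x(u)+x'(u)\eta$ modulo $\gothm^2B$, and thus
\[
\Tr(\eta)\equiv x'(u),\qquad\Tr(\eta^2)\equiv2x(u)\pmod{\gothm^2}.
\]
It also gives $e\equiv y(u)\eta+y'(u)\eta^2-2ab\,u^5$ modulo $\gothm^2\eta B$. As $y$ has coefficients in $\gothm$, we conclude from \eqref{xy} that
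\[
\Tr(e)=x'(u)y(u)+2x(u)y'(u)-4ab\,u^5=0 .\qedhere
\]
\end{proof}

\begin{Thm}\label{thm snc}
For the morphism $i:\PP^1_S\to\sX$ of Lemma \ref{lemma curve}, the map $i^*$ does not preserve $F^2H^2$.
\end{Thm}
\begin{proof}
Let $\pi:\sX_2\to\sK$ be the projection. As in \cite{Be83}, the form $\mathrm{pr}_1^*\sigma+\mathrm{pr}_2^*\sigma$ on the blow-up of the diagonal of $\sK\times_S\sK$ descends to a closed relative form $\sigma^{[2]}$ on $\sX_1$. Its restriction to $\PP(T_{\sK/S})$ is $2\pi^*\sigma$.

By \cite[Prop 1.5]{Fr83} and local triviality, $\tOm^\bullet_{\sX/S}$ resolves $R$, and its sections are the pairs of forms on $\sX_1$ and $\sX_2$ which agree on the intersection. So $(\sigma^{[2]},2\pi^*\sigma)$ is a closed section of $\tOm^2_{\sX/S}$. Its class $\alpha$ lies in $F^2H^2(X,R)$ by Proposition \ref{prop compare}.

The map $i_0$ takes values in the second component, and $\pi\circ i_0$ is the inclusion $C\subset K$. By Lemma \ref{lemma conic},
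\[
\int_{\PP^1}i^*\alpha=2\int_C[\sigma]\neq0 .
\]
But $F^2H^2(\PP^1,R)=0$.
\end{proof}

\subsection{Vista}
Over $\CC[t]/(t^n)$, Theorem \ref{thm nilpotent} says that $i^*$ preserves $F$ modulo $t^{\lceil n/N\rceil}$. A loss proportional to $n$ does occur. Substituting $t^e$ for $t$ in Theorem \ref{thm nodal} gives a morphism over $\CC[t]/(t^{2e})$ with $J(i)=(t^e)$. We do not know whether, for these rings, $N$ can be chosen to depend on $X$ alone.

The examples show that the range in Theorem \ref{thm rank}~(3) cannot be enlarged for any $m$. They do not decide which individual singular varieties occur as targets of a counterexample.

\appendix

\section{Commutative algebra}

We use that a map of finitely generated free $R$-modules which is injective modulo $\gothm$ is split injective. The first lemma is a form of the standard argument of \cite{De68} and \cite{DJ74}.

\begin{Lem}\label{lemma free}
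Let $Z$ be a topological space, possibly simplicial or semi-simplicial, such that all $H^k:=H^k(Z,\CC)$ are finite dimensional. Let $K$ be a bounded complex of sheaves of flat $R$-modules on $Z$, with a morphism from the constant sheaf $R$. Assume that $H^k\to\HH^k(K\otimes_R\CC)$ is surjective for all $k$. Then $\HH^k(K)$ is free and commutes with base change in $\Art_\CC$. The map $H^k_R\to\HH^k(K)$ is surjective, and its kernel is a lift of the kernel of $H^k\to\HH^k(K\otimes_R\CC)$.
\end{Lem}
\begin{proof}
For a finitely generated $R$-module $M$ put $T^k(M)=\HH^k(K\otimes_RM)$. By flatness, the $T^k$ form a cohomological functor. The natural map $H^k\otimes_\CC M\to T^k(M)$ is surjective for $M=\CC$. Its source is exact in $M$, so it is surjective for all $M$ by induction on the length.

It follows that every $T^k$ preserves surjections. So all connecting maps vanish, and every $T^k$ is exact. Therefore $T^k(M)=T^k(R)\otimes_RM$, and $T^k(R)$ is flat, hence free. The surjection $H^k_R\to T^k(R)$ splits, which gives the last claim.
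\end{proof}

\begin{Lem}\label{lemma strict}
Let $\phi:V\to V'$ be a linear map of finite dimensional vector spaces, and denote its $R$-linear extension by the same letter. Let $F$ and $F'$ be lifts of subspaces $F_0\subset V$ and $F'_0\subset V'$. Assume that
\[
\phi(F)\subset F'\qquad\text{and}\qquad\phi(F_0)=F_0'\cap\phi(V).
\]
Then $\phi(F)=F'\cap\phi(V_R)$, and this module is a lift of $\phi(F_0)$. Moreover, $F\cap\ker\phi$ is a lift of $F_0\cap\ker\phi$.
\end{Lem}
\begin{proof}
Choose a decomposition $\phi(V)=\phi(F_0)\oplus L$. Lift a basis of $\phi(F_0)$ to elements of $\phi(F)$, and let $E$ be their span. By Nakayama's lemma, $\phi(V_R)=E\oplus L_R$. The map $L\to V'/F_0'$ is injective by assumption, so $L_R\to V'_R/F'$ is injective as well. As $E\subset F'$, we obtain
\[
F'\cap\phi(V_R)=E\subset\phi(F)\subset F'\cap\phi(V_R).
\]
This proves the first claim. The surjection $F\to E$ splits because $E$ is free. So its kernel is a direct summand of $V_R$ with reduction $F_0\cap\ker\phi$.
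\end{proof}

\end{document}
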